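\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{klem}[theorem]{Key Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf Stability and boundary rigidity in Suita's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suita's inequality $\pi K\ge c_\beta^2$ on an open Riemann surface is an equality only for a disc less a relatively closed polar set. We prove a quantitative version that is optimal up to an absolute constant. For every surface and every cycle on it, the defect $\pi K/c_\beta^2-1$ is at least a fixed multiple of the defect of the annulus with the same extremal length and the same period of the conjugate Green's function. We also show that equality at a point can be replaced by asymptotic equality along a single sequence, with an error $o(|G|^4)$, and that the exponent $4$ is sharp. Both results rest on an exact formula for $\log(\pi K/c_\beta^2)$.
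\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. Bergman kernel, boundary rigidity, extremal length, Green's function, logarithmic capacity, open Riemann surface, stability, Suita conjecture.

Mathematics Subject Classification. Primary 30C40; Secondary 30C85, 30F15, 32A25.}

\section{Introduction}

Suppose that $X$ is an open Riemann surface with a (negative) Green's function $G$. Fix $p\in X$ and a coordinate $w$ centered at $p$. Write $K|dw|^2$ for the Bergman kernel of holomorphic 1-forms on the diagonal, with respect to the norm $(\frac i2\int\alpha\wedge\bar\alpha)^{1/2}$, and put
$$
c_\beta(p):=\exp\lim_{z\to p}\big(G(z,p)-\log|w(z)|\big),\qquad R_X(p):=\frac{\pi K(p)}{c_\beta^2(p)}.
$$
The ratio $R_X$ does not depend on the coordinate, and $-4R_X$ is the curvature of the metric $c_\beta^2|dw|^2$. Suita \cite{Su} conjectured that {\it $R_X\ge1$, and that $R_X(p)=1$ at one point only if $X$ is biholomorphic to a disc less a relatively closed polar set}, which may be empty.

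\medskip

The inequality is due to B\l{}ocki \cite{Bl13} for planar domains and to Guan and Zhou \cite{GZ} in general; other proofs are in \cite{BL, Bl17}. The equality part was settled in \cite{GZ} by optimal $L^2$ extension. Dong \cite{D} derived it instead from the variation formula of Maitani and Yamaguchi \cite{MY}, and gave several equivalent conditions. Equality has since been studied with weights \cite{GY}, for other capacities \cite{DTZ}, and on convex domains in $\mathbb C^n$ \cite{W}. The closest quantitative result we know is that of Deng, Huang and Liu \cite{DHL}. For a smoothly bounded planar domain, they show that $\log R_X(p)$ controls an integral, over the sublevel sets of $G$, of the relative gap between the full and the exact Bergman kernels.

\medskip

Our first aim is to bound $R_X(p)-1$ from below by classical invariants of an arbitrary surface, with the best possible dependence on them. For a 1-cycle $\gamma$ in $X\setminus\{p\}$ with integer coefficients, let
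\begin{align*}
x&:=\dist\Big(\frac1{2\pi}\int_\gamma *dG(\cdot,p),\ \Z\Big)\in[0,\tfrac12],\\
\lambda&:=\sup\Big\{\Big(\int_\gamma\sigma\Big)^2:\ \sigma\text{ a real harmonic 1-form},\ \int_X\sigma\wedge*\sigma\le1\Big\}.
\end{align*}
By a theorem of Accola \cite{A}, $\lambda$ is the extremal length of the homology class of $\gamma$. The model case is the core circle of the annulus $\{e^{-2\pi/\lambda}<|z|<1\}$ with $|p|=e^{-2\pi x/\lambda}$. Denote the ratio $R_X(p)$ in this case by $A(\lambda,x)$, and set $A(\lambda,0):=1$.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ such that, for every open Riemann surface $X$ with a Green's function, every $p\in X$ and every cycle $\gamma$ with $\lambda>0$,
\begin{equation}\label{compare}
\frac{\pi K(p)}{c_\beta^2(p)}-1\ \ge\ c_0\,\big(A(\lambda,x)-1\big).
\end{equation}
Moreover, $A(\lambda,x)-1$ lies between two positive absolute multiples of
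$$
E(\lambda,x):=\begin{cases}x^4e^{-\pi\lambda}\max\{1,\lambda^{-3}\},& x\le\lambda,\\[2pt] \lambda\, e^{4\pi x(1-x)/\lambda},& x>\lambda.\end{cases}
$$
If $\lambda=0$, then $x=0$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] If $R_X(p)=1$, the theorem gives $x=0$ for every cycle, so $e^{G(\cdot,p)}$ is the modulus of a holomorphic function. By \cite{Min} (see \cite[Lemma A.2]{DTZ}), $X$ is then a disc less a polar set. Thus Theorem \ref{main} contains the equality theorem of \cite{GZ, D}.

\item[(b)] The theorem determines the smallest possible defect for given $(\lambda,x)$ up to an absolute factor, over the whole range of both parameters. In particular, $R_X(p)-1\ge c\,x^4e^{-\pi\lambda}$, and neither the power $4$ nor the rate $\pi$ can be lowered. No assumption is made on the genus, the connectivity or the boundary.

\item[(c)] Let $X$ be the complement in the sphere of two disjoint non-polar compact sets, and let $\gamma$ separate them. Then $\lambda$ is the capacity of the condenser they form, and $x$ is the smaller of their harmonic measures at $p$.

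\item[(d)] We expect that \eqref{compare} holds with $c_0=1$, so that annuli are exactly extremal. We have not been able to prove this.
\end{enumerate}

Our second aim is to weaken the hypothesis of the equality theorem by letting the point tend to the ideal boundary. The models here are the boundary Schwarz lemmas of Burns and Krantz \cite{BK} and of Bracci, Kraus and Roth \cite{BKR}.

\begin{theorem}\label{rigid}
Let $X$ be an open Riemann surface with a Green's function, and let $o\in X$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $X$ is biholomorphic to a disc less a relatively closed polar set;
\item[$(ii)$] $\displaystyle\inf_{z\in X}\ \frac{R_X(z)-1}{\min\{1,|G(z,o)|\}^4}=0$.
\end{enumerate}
The exponent $4$ cannot be replaced by a smaller one.
\end{theorem}

\begin{cor}\label{planar}
Let $X\subset\mathbb C$ be a domain with a Green's function, let $B\subset X$ be a disc, and let $\xi\in\partial B\cap\partial X$. If $R_X(z_n)=1+o(|z_n-\xi|^4)$ for a sequence $z_n\to\xi$ on the radius of $B$ ending at $\xi$, then $(i)$ holds.
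\end{cor}

The proofs use neither $L^2$ extension nor the variation of Bergman kernels. We take the derivative of the Green's function with respect to its pole, a classical object in kernel theory \cite{Sch}, and build from it a map of degree one onto the unit disc $\D$. Key Lemma \ref{key} says that $\log R_X(p)$ measures exactly how far this map is from being holomorphic with modulus $e^G$.

Sec.~\ref{S2} contains Key Lemma \ref{key}. In Secs.~\ref{S3} and \ref{S4} we bound the defect of a bordered surface in two complementary ranges of $x/\lambda$. Theorem \ref{main} is proved in Sec.~\ref{S5}, and Theorem \ref{rigid} and Corollary \ref{planar} in Sec.~\ref{S6}.

\section{Key Lemma \ref{key} and the harmonic map of a cycle}\label{S2}

In Secs.~\ref{S2}--\ref{S4}, $X$ is {\it bordered}, that is, a relatively compact domain with real-analytic boundary in an open Riemann surface. We write
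$$
g:=-G(\cdot,p),\qquad \delta:=\log R_X(p),\qquad m:=\min\{\delta,1\}.
$$
For real 1-forms, $\langle\alpha,\beta\rangle:=\alpha\wedge*\beta$, $|\alpha|^2:=\langle\alpha,\alpha\rangle$ and $\|\alpha\|^2:=\int|\alpha|^2$, where $*dz=-i\,dz$. Area elements are omitted from conformally invariant integrals. In Secs.~\ref{S2}--\ref{S5}, the constants in $\lesssim$ and $O(\cdot)$, and those denoted by $C$, are absolute. Green's formula reads
\begin{equation}\label{green}
\int_X\langle dg,d\phi\rangle=2\pi\phi(p)\qquad\text{for Lipschitz $\phi$ with }\phi|_{\partial X}=0.
\end{equation}

Let $k:=\pi K(p)$ and $\psi(z):=-k^{-1/2}\,\partial_wG(z,w)|_{w=p}$. This function is harmonic off $p$, smooth up to $\partial X$, and zero on $\partial X$. Near $p$ it differs from $1/(2\sqrt k\,w)$ by a harmonic function. Schiffer's formula $K(z,w)=\frac2\pi\partial_z\partial_{\bar w}G(z,w)$ (see \cite{Sch, Su}) and the reproducing property give
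\begin{equation}\label{dbar}
4\int_X|\psi_{\bar z}|^2=\frac{\pi^2}{k}\int_X|K(\cdot,p)|^2=\pi.
\end{equation}
Write
$$
\psi=\sinh\tau\; e^{i\vartheta}\quad(\tau\ge0),\qquad f:=e^{-\tau-i\vartheta},\qquad \omega:=d\vartheta-*d\tau,\qquad h:=g-\tau .
$$
Here $f$ and $\omega$ are defined on $\{\psi\ne0\}$, which contains $p$ and has full measure. We have $1/\psi=2f/(1-|f|^2)$, so $f:\{\psi\neq0\}\to\D$ is smooth and proper. It vanishes only at $p$, where it equals $\sqrt k\,w$ times a smooth function with value $1$. Hence {\it $f$ has degree one}, $h$ is Lipschitz on $\overline X$, $h|_{\partial X}=0$ and $h(p)=\delta/2$. With $dA$ the area form of $\D$,
\begin{equation}\label{polar}
|f||\omega|=2|f_{\bar z}|,\qquad |f|^2\,d\tau\wedge d\vartheta=f^*dA .
\end{equation}

\begin{klem}\label{key}
On a bordered surface,
\begin{equation}\label{identity}
\pi\log\frac{\pi K(p)}{c_\beta^2(p)}=\int_X|dh|^2+\int_X\sinh^2\tau\,|\omega|^2 .
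\end{equation}
In particular $\delta\ge0$. Moreover,
\begin{equation}\label{inner}
\int_{|f|<1/2}\frac{|\omega|^2}{|f|^2}\lesssim m,\qquad \int_{|f|<1/2}|df|^2\lesssim1 .
\end{equation}
\end{klem}

\begin{proof}
Since $\langle\omega,*d\tau\rangle=d\tau\wedge d\vartheta-|d\tau|^2$, we have almost everywhere
\begin{align}
4|\psi_{\bar z}|^2&=|\sinh\tau\,d\vartheta-\cosh\tau*d\tau|^2=|\sinh\tau\;\omega-e^{-\tau}*d\tau|^2\label{square}\\
&=\sinh^2\tau\,|\omega|^2+|d\tau|^2-(1-e^{-2\tau})\,d\tau\wedge d\vartheta .\notag
\end{align}
Integrate over $\{\tau<S\}$ and let $S\to\infty$. As the degree is one, the last term contributes $-2\pi S+\pi+o(1)$. By \eqref{dbar},
$$
\int_{\tau<S}\big(\sinh^2\tau\,|\omega|^2+|d\tau|^2\big)=2\pi S+o(1).
$$
On the other hand, $|d\tau|^2=\langle dg,d\tau\rangle-\langle dg,dh\rangle+|dh|^2$. Applying \eqref{green} to $\min\{\tau,S\}$ and to $h$, we get
$$
\int_{\tau<S}|d\tau|^2=2\pi S-\pi\delta+\|dh\|^2+o(1).
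$$
This proves \eqref{identity}.

Now take norms over $\{|f|<1/2\}$, where $|f|\le\frac23\sinh\tau$ and $|f|^{-1}\le\frac83\sinh\tau$. From $|df|^2=2f^*dA+|f|^2|\omega|^2$ we obtain $\|df\|\le\sqrt{\pi/2}+\frac23\|\sinh\tau\;\omega\|$. From \eqref{dbar} and \eqref{square} we obtain $\|\sinh\tau\;\omega\|\le\sqrt\pi+\|df\|$. Both norms are therefore $O(1)$. Together with \eqref{identity}, this gives \eqref{inner}.
\end{proof}

Next we represent a cycle by a circle-valued harmonic function, in the standard way.

\begin{lem}\label{circle}
For each cycle $\gamma$ there is a harmonic map $u:\overline X\to\R/\Z$ with $u|_{\partial X}=0$, $u(p)=x$ and $\|du\|^2=\lambda$. Suppose $\lambda>0$, and let $s\in(0,1)\setminus\{x\}$ be a regular value. Then $\Gamma_s:=\{u=s\}$, oriented by $*du$, is a finite union of closed curves, and
$$
\int_{\Gamma_s}*du=\lambda,\qquad \dist\Big(\int_{\Gamma_s}*dg,\ 2\pi\Z\Big)=2\pi x .
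$$
\end{lem}

\begin{proof}
We may take $\gamma$ to be a sum of smooth simple closed curves. Let $u_0:\overline X\to\R/\Z$ be a sum of smooth maps, each winding once across a thin collar of one of the curves and vanishing elsewhere. With the appropriate signs, $\int du_0\wedge\sigma=\int_\gamma\sigma$ for closed forms $\sigma$ on $X\setminus\{p\}$. Choose a real function $\phi$, zero on $\partial X$, such that $u:=u_0-\phi$ is harmonic.

Then $\int du\wedge\sigma=\int_\gamma\sigma$ for all square integrable harmonic $\sigma$, so $\lambda=\|du\|^2$. Since $\int\langle dg,du\rangle=0$, formula \eqref{green} gives $2\pi\phi(p)=\int_\gamma*dg$. After reversing $\gamma$ if necessary, $u(p)=x$.

For a closed form $\sigma$ on $\overline X$, the integral $\int_{\Gamma_s}\sigma$ is independent of $s$ by Stokes' theorem. It therefore equals $\int du\wedge\sigma=\int_\gamma\sigma$, and $\Gamma_s$ is homologous to $\gamma$ in $X$. Both formulas follow, because the period of $*dg$ around $p$ is $\pm2\pi$.
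\end{proof}

We measure lengths in the flat metric $|du|$, write $dv$ for arc length on $\Gamma_s$, and use the subscripts $u$ and $v$ for normal and tangential derivatives. Thus $\Gamma_s$ has length $\lambda$, and $\int_X\phi\,|du|^2=\int_0^1ds\int_{\Gamma_s}\phi\,dv$.

\section{The lower bound for $x\le M\lambda$}\label{S3}

\begin{pro}\label{high}
If $M\ge1$ and $0<x\le M\lambda$, then $x^4\lesssim M^2\,\delta\,(e^{\pi\lambda/3}-1)^3$.
\end{pro}

\begin{proof}
Step {\bf 1}) Put $\eta:=\log g$. For a Lipschitz function $\phi$ vanishing on $\partial X$, apply \eqref{green} to $\phi^2/\min\{g,S\}$ and let $S\to\infty$. This yields the usual ground state identity
\begin{equation}\label{ground}
\|\phi\,d\eta-d\phi\|=\|d\phi\| .
\end{equation}
With $\phi=h$ it gives $\|h\,d\eta\|\le2\|dh\|$. Define $q$ by
$$
q\,|du|^2=|dh|^2+\sinh^2\tau\,|\omega|^2+h^2|d\eta|^2 .
$$
For a component $Y$ of $\Gamma_s$, put $\xi:=\eta_u-\pi\cot\pi s$ and
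$$
D_Y:=\int_Yq\,dv,\qquad a_Y:=\frac1{2\pi}\int_Y(\pi^2+\eta_v^2+\xi^2)\,dv .
$$
Let $D(s)$ and $a(s)$ be the sums of these numbers over all components. Key Lemma \ref{key}, and \eqref{ground} with $\phi=|\sin\pi u|$, give
\begin{equation}\label{budget}
\int_0^1D(s)\,ds\le5\pi\delta,\qquad \int_0^12\sin^2(\pi s)\,a(s)\,ds=\pi\lambda .
\end{equation}
The next two steps apply to almost every $s$ and every component $Y$. Let $\ell$ be the length of $Y$, and set
$$
y_Y:=\dist\Big(\int_Y*dg,\ 2\pi\Z\Big),\qquad I:=\int_Y\frac{dv}{g^2},\qquad J:=\int_Y|g_u|\,dv .
$$

Step {\bf 2}) We claim that
\begin{equation}\label{flux}
y_Y\lesssim\sqrt{D_YI}+\sqrt{D_Y\ell}.
\end{equation}
As $y_Y\le\pi$, we may assume $D_YI<1/32$. Since $g^2|(h/g)_v|^2\le2q$, the oscillation of $h/g$ on $Y$ is then less than $1/4$. So there are two cases.

If $h/g\ge1/4$ on $Y$, then $g_u^2\le16q$, and $y_Y\le J\le4\sqrt{D_Y\ell}$.

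If $h/g\le1/2$ on $Y$, then $\sinh\tau\ge g/2>0$ there. Now $*dg=d\vartheta-\omega+*dh$ and $\int_Yd\vartheta\in2\pi\Z$. By Cauchy--Schwarz, $y_Y\le2\sqrt{D_YI}+\sqrt{D_Y\ell}$. This proves \eqref{flux}.

\medskip

Step {\bf 3}) With $N(a):=e^{a/3}-1$, we claim that
\begin{equation}\label{oned}
J^2I\lesssim N(a_Y)^3/\sin^2\pi s .
\end{equation}
Let $g_+$ and $g_-$ be the maximum and the minimum of $g$ on $Y$, and put
$$
V:=\frac12\Big(\frac g{g_+}+\frac{g_-}g\Big)\in(0,1],\qquad B:=\frac1{2\pi}\int_Y(\pi^2V+\xi^2)\,dv\le a_Y .
$$
We have $\pi^2+\eta_v^2\ge\pi^2V+2\pi(1-V)|\eta_v|$. On the closed curve $Y$, the function $\eta$ crosses the interval $[\log g_-,\log g_+]$ at least twice, and the integral of $V$ with respect to $\eta$ over this interval is at most $1$. Hence
$$
a_Y\ge B+2\log(g_+/g_-)-2 .
$$
Both $g/g_+$ and $g_-/g$ are at most $\min\{1,2V\}$. Therefore $I\lesssim B/g_-^2$, and by Cauchy--Schwarz
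$$
J\le\int_Yg\Big(|\xi|+\frac\pi{\sin\pi s}\Big)dv\lesssim\frac{g_+B}{\sin\pi s}.
$$
It follows that $J^2I\sin^2\pi s\lesssim B^3e^{a_Y-B}\lesssim\min\{a_Y,1\}^3e^{a_Y}\lesssim N(a_Y)^3$.

\medskip

Step {\bf 4}) Since $y_Y\le J$, estimate \eqref{flux} implies $y_Y\lesssim(D_YIJ^2)^{1/4}+\sqrt{D_Y\ell}$. Insert \eqref{oned} and sum over $Y$. By Lemma \ref{circle}, H\"older's inequality and the superadditivity of $N$,
$$
x\lesssim(\sin\pi s)^{-1/2}D(s)^{1/4}N(a(s))^{3/4}+\sqrt{D(s)\lambda}.
$$
If the second term is the larger, then $x^4\le M^2\lambda^2x^2\lesssim M^2D(s)\lambda^3$, and $\lambda\lesssim N(a(s))$ because $a(s)\ge\pi\lambda/2$. So in both cases
$$
x^4\sin^2\pi s\lesssim M^2D(s)\,N(a(s))^3 .
$$
Take logarithms and integrate against the probability measure $2\sin^2(\pi s)\,ds$. The functions $\log$ and $\log N$ are concave, so Jensen's inequality and \eqref{budget} give $x^4\lesssim M^2\delta N(\pi\lambda)^3$.
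\end{proof}

\section{The lower bound for $x\ge M\lambda$}\label{S4}

\begin{pro}\label{low}
There is an absolute constant $M\ge1$ such that $x\ge M\lambda>0$ implies
$$
\lambda\,e^{4\pi x(1-x)/\lambda}\lesssim R_X(p)-1 .
$$
\end{pro}

In this section $\lambda\le1/(2M)$, so we may assume that $\lambda$ is smaller than any given absolute constant. Let $\D_r:=\{|\zeta|<r\}$, and let $\avg_r$ denote the area mean over $\D_r$.

For a bounded function $\phi$ on $X$, let $f_*\phi(\zeta):=\sum_{f(z)=\zeta}\pm\phi(z)$, where the sign is that of the Jacobian. If $\phi$ is Lipschitz, then $\int f_*\phi\;d\kappa=-\int d\phi\wedge f^*\kappa$ for every smooth compactly supported 1-form $\kappa$ on $\D$.

We also need to push $u$ forward. Fix a regular value $s_0\in(\frac12,1)$, and let $\hat u$ be the lift of $u$ with values in $(s_0-1,s_0]$. It jumps by $1$ across $\Gamma_{s_0}$. Let $n(\zeta)$ be the winding number of the plane cycle $\psi(\Gamma_{s_0})$ about $\frac12(\zeta^{-1}-\bar\zeta)$, so that $\int_{\Gamma_{s_0}}f^*\kappa=\int n\,d\kappa$. For the appropriate sign, the real function $U:=f_*\hat u\pm n$ satisfies
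\begin{equation}\label{push}
\int_{\D}U\,d\kappa=-\int_Xdu\wedge f^*\kappa .
\end{equation}
It is smooth near $0$, and $U(0)=x$.

Let $n_-(\zeta)$ be the number of preimages of $\zeta$ with negative Jacobian. By \eqref{polar} and \eqref{inner},
\begin{equation}\label{folds}
\int_{\D_r}n_-\,dA\le\int_{|f|<r}|f_{\bar z}|^2\lesssim mr^4,\qquad r\le\tfrac12 .
\end{equation}
Below, $b:\R/\Z\to[0,\frac12]$ is a $1$-Lipschitz function with $b(0)=0$. Almost every $\zeta$ has exactly $2n_-(\zeta)+1$ preimages, so
\begin{equation}\label{same}
|f_*b(u)-b(U)|\le2n_- .
\end{equation}
By \eqref{inner} and Cauchy--Schwarz, $U$, $b(U)$ and $f_*b(u)$ have total variation $O(\sqrt\lambda)$ on $\D_{1/2}$.

Finally, for $\rho=e^{-T}\le\frac12$ we remove the pole of $g$ by setting
$$
g_\rho:=g-\Lambda(\tau),\qquad \Lambda(\tau):=\int_0^\tau\big(1-e^{2(T-s)}\big)_+\,ds .
$$
Then $g_\rho$ is Lipschitz, vanishes on $\partial X$, and $g_\rho(p)=T+\frac12+\frac\delta2$.

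\begin{lem}\label{pair}
We have
$$
\int_X\langle dg_\rho,db(u)\rangle=2\pi\avg_\rho f_*b(u)+O(\rho\sqrt{\lambda m}),\qquad \|dg_\rho\|^2\le2\pi\Big(T+\frac\delta2+C\Big).
$$
\end{lem}

\begin{proof}
Write $\langle d\Lambda(\tau),db(u)\rangle=\Lambda'(\tau)\,db(u)\wedge(d\vartheta-\omega)$. By \eqref{inner}, the term with $\omega$ has integral $O(\rho\sqrt{\lambda m})$. On $\{|f|<\rho\}$ we have $\Lambda''(\tau)\,d\tau\wedge d\vartheta=2\rho^{-2}f^*dA$. Stokes' theorem for the form $(b(u)-b(x))\Lambda'(\tau)\,d\vartheta$ shows that the other term has integral $2\pi\big(b(x)-\avg_\rho f_*b(u)\big)$. Subtracting from $\int\langle dg,db(u)\rangle=2\pi b(x)$ gives the first formula.

For the second, integrate $|dg_\rho|^2=\langle dg,dg_\rho\rangle-\langle dg,d\Lambda(\tau)\rangle+|d\Lambda(\tau)|^2$ over $\{\tau<S\}$. By \eqref{green}, the first two terms give $2\pi\big(g_\rho(p)-S+T+\frac12\big)+o(1)$. The third gives at most
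$$
\int_{T<\tau<S}|d\tau|^2=2\pi(S-T)-\int_{T<\tau<S}d\tau\wedge\omega .
$$
The last integral is $O(1)$ by \eqref{inner}, since $|f||d\tau|\le|df|$.
\end{proof}

\begin{lem}\label{osc}
For $\rho\le1/8$ we have $\avg_\rho|U-x|\lesssim\rho\,(\lambda+\sqrt{\lambda m})$.
\end{lem}

\begin{proof}
Step {\bf 1}) In this step all norms are taken on $\D_{1/2}$. We claim that
\begin{equation}\label{L1}
\inf_{a\in\R}\|U-a\|_{L^1}\lesssim\lambda+\sqrt{\lambda m}.
\end{equation}
Let $a$ be the mean of $U$. The Sobolev--Poincar\'e inequality for functions of bounded variation gives $\|U-a\|_{L^2}\lesssim\sqrt\lambda$. So we may assume that $m=\delta$ is smaller than an absolute constant.

Take $b(s)=\dist(s,\Z)$. We have $g_{1/2}=h+\phi$, where $\phi=\tau-\Lambda(\tau)$ takes values in $[0,2]$. By Stokes' theorem,
$$
\Big|\int_{s_1<u<s_2}\langle d\phi,du\rangle\Big|=\Big|\int_{\Gamma_{s_2}}\phi\,dv-\int_{\Gamma_{s_1}}\phi\,dv\Big|\le2\lambda .
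$$
Hence $|\int\langle d\phi,db(u)\rangle|\le4\lambda$. Since $\|dh\|^2\le\pi\delta$, Lemma \ref{pair} yields $\avg_{1/2}f_*b(u)\lesssim\lambda+\sqrt{\lambda m}$.

By \eqref{folds} and \eqref{same}, the function $f_*b(u)-b(U)$ vanishes outside a set of area $O(m)$, and hence on at least half of $\D_{1/2}$. Its total variation is $O(\sqrt\lambda)$. So its $L^2$ norm is $O(\sqrt\lambda)$, and its $L^1$ norm is $O(\sqrt{\lambda m})$. Therefore
$$
\|b(U)\|_{L^1}\lesssim\lambda+\sqrt{\lambda m}.
$$
In particular $b(a)\lesssim\sqrt\lambda$, so $|a-j|\le1/4$ for some integer $j$. Then $|U-j|\le b(U)+8|U-a|^2$ pointwise, and \eqref{L1} follows.

\medskip

Step {\bf 2}) Let $\Phi\in C_c^\infty(\D_{1/2})$. Since $u$ is harmonic, $\int du\wedge*d(\Phi\circ f)=0$. The forms $f^*(*d\Phi)$ and $*d(\Phi\circ f)$ differ in norm by at most $2|f_{\bar z}|\,|\nabla\Phi|\circ f$. Thus \eqref{push}, \eqref{polar} and \eqref{inner} give
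\begin{equation}\label{weak}
\Big|\int U\,\Delta\Phi\,dA\Big|\lesssim\sqrt{\lambda m}\;\sup_\zeta|\zeta|^2|\nabla\Phi(\zeta)| .
\end{equation}
Let $r\le1/8$, and let $\varphi\in C_c^\infty(\D_r)$ have mean zero and satisfy $|\varphi|\le r^{-2}$. Let $P$ be its logarithmic potential, normalized by $\Delta P=\varphi$. Then $|\zeta|^2|\nabla P|\lesssim r$ everywhere, and $|P|\lesssim r$ for $|\zeta|\ge1/4$.

Take $\Phi=\chi P$, where $\chi\in C_c^\infty(\D_{1/2})$ is a fixed function equal to $1$ on $\D_{1/4}$. Then $\Delta\Phi=\varphi+O(r)$. Estimate \eqref{weak} is unchanged if a constant is subtracted from $U$, so \eqref{L1} gives $|\int U\varphi\,dA|\lesssim r(\lambda+\sqrt{\lambda m})$. Taking the supremum over $\varphi$, we find
$$
\avg_r|U-\avg_rU|\lesssim r\,(\lambda+\sqrt{\lambda m}).
$$
Summing over $r=\rho,\rho/2,\rho/4,\dots$ proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{low}]
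Put $t:=2\pi x(1-x)/\lambda\ge\pi M$, and choose
$$
b(s):=\min\{(1-x)s,\ x(1-s)\}\quad(0\le s\le1),\qquad \rho^{-2}=e^{2T}:=64\,(1+m/\lambda).
$$
Then $2\pi b(x)=\lambda t$ and $\|db(u)\|^2=\lambda^2t/2\pi$. Both $\rho\sqrt{\lambda m}$ and $m\rho^2$ are at most $\lambda$. By \eqref{folds}, \eqref{same} and Lemma \ref{osc}, $\avg_\rho f_*b(u)=b(x)+O(\lambda)$. Lemma \ref{pair} and Cauchy--Schwarz now give
$$
t-C\le\sqrt{t\,(T+\delta/2+C)}\le\tfrac12\,(t+T+\delta/2+C).
$$
Hence $t\le T+\delta/2+O(1)$, which means that
$$
\lambda e^{2t}\lesssim(\lambda+m)\,R_X(p).
$$
If $m\le\lambda$, then $\delta\le1$ and so $t=O(1)$. This is impossible when $M$ is large enough. Thus $\lambda e^{2t}\lesssim mR_X(p)\lesssim R_X(p)-1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

It remains to estimate the ratio of an annulus, which Suita \cite{Su} already expressed by elliptic functions.

\begin{lem}\label{annulus}
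$A$ is continuous on $(0,\infty)\times[0,\frac12]$, and $A(\lambda,x)-1\lesssim E(\lambda,x)$.
\end{lem}

\begin{proof}
Realize the annulus as $\{0<\operatorname{Re}z<1\}/i\lambda\Z$ with $p=x$, and put
$$
\theta(z):=\sin\pi z\prod_{n\ge1}(1-2Q^n\cos2\pi z+Q^{2n}),\qquad Q:=e^{-\pi\lambda}.
$$
Summing the translates of the Green's function of the strip gives
$$
G(z,x)=\log\Big|\theta\Big(\frac{z-x}2\Big)\Big/\theta\Big(\frac{z+x}2\Big)\Big|,\qquad c_\beta(x)=\frac{\theta'(0)}{2\theta(x)} .
$$
Suita's identity $\pi K=\partial_z\partial_{\bar z}\log c_\beta$ from \cite{Su} then yields
$$
A(\lambda,x)=\frac{\theta'(x)^2-\theta(x)\theta''(x)}{\theta'(0)^2}.
$$
This function is holomorphic in $(Q,x)\in\D\times\mathbb C$. It equals $1$ when $Q=0$, and it equals $1+O(x^4)$ near $x=0$ because $\theta$ is odd. So $A-1$ is divisible by $Qx^4$, which proves the lemma for $\lambda\ge1/2$.

For $\lambda\le1/2$, put $\varepsilon:=\lambda/2\pi$ and $y:=x/\varepsilon$. By Jacobi's imaginary transformation, $\theta(x)$ is a constant multiple of $e^{-\varepsilon y^2}\,\Pi(y)\sinh y$, where
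$$
\Pi(y):=\prod_{n\ge1}(1-e^{2y-2n/\varepsilon})(1-e^{-2y-2n/\varepsilon}).
$$
Consequently
$$
A=e^{-2\varepsilon y^2}\,\frac{\Pi(y)^2}{\Pi(0)^2}\,\Big(1+\big(2\varepsilon-(\log\Pi)''(y)\big)\sinh^2y\Big).
$$
For complex $|y|\le1/(2\varepsilon)$, both $\log\Pi$ and $(\log\Pi)''$ are $O(e^{-1/\varepsilon})$. On the disc $|y|\le2\pi$ we get $A-1=O(\varepsilon)$, and Schwarz's lemma improves this to $O(\varepsilon|y|^4)$. This is the claim for $x\le\lambda$. For $\lambda<x\le1/2$ we get $A-1\lesssim\varepsilon e^{2y-2\varepsilon y^2}$, and $2y-2\varepsilon y^2=4\pi x(1-x)/\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
First let $X$ be bordered, and let $M$ be the constant of Proposition \ref{low}. We claim that
\begin{equation}\label{bordered}
E(\lambda,x)\lesssim R_X(p)-1 .
\end{equation}
For $x\ge M\lambda$ this is Proposition \ref{low}. For $x\le M\lambda$, Proposition \ref{high} gives
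$$
x^4e^{-\pi\lambda}\max\{1,\lambda^{-3}\}\lesssim\delta\le R_X(p)-1 .
$$
The left side equals $E$ when $x\le\lambda$, and both it and $E$ are comparable to $\lambda$ when $\lambda<x\le M\lambda$. This proves \eqref{bordered}. With Lemma \ref{annulus}, it gives \eqref{compare} for bordered surfaces. Applied to an annulus, it gives $E\lesssim A-1$.

In general, exhaust $X$ by bordered surfaces $X_n$ containing $p$ and $\gamma$. The Bergman kernels, Green's functions and capacities converge, so $R_{X_n}(p)\to R_X(p)$ and $x_n\to x$. Restriction of forms shows that $\lambda_n\ge\lambda$, and a normal family argument for the extremal forms shows that $\lambda_n\to\lambda$. If $\lambda>0$, then \eqref{compare} follows from the continuity of $A$.

Suppose that $\lambda=0$ and $x>0$. Then $\lambda_n>0$ for large $n$ by Lemma \ref{circle}, and $E(\lambda_n,x_n)\to\infty$. This contradicts \eqref{bordered}.
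\end{proof}

\section{Proofs of Theorem \ref{rigid} and Corollary \ref{planar}}\label{S6}

\begin{proof}[\bf Proof of Theorem \ref{rigid}]
Closed polar sets affect neither $K$ nor $G$, so $(i)$ gives $R_X\equiv1$ and hence $(ii)$. Near the boundary of a fixed annulus, $R_X(z)-1$ is comparable to $x^4$ by Theorem \ref{main}, and $x$ is comparable to $|G(z,o)|$. Thus the exponent is sharp.

Assume $(ii)$, and let $p_n$ be a minimizing sequence. If it has a limit point in $X$, then $R_X=1$ there by continuity, and $(i)$ follows from Remark (a) or from \cite{GZ}. So assume that $p_n$ leaves every compact set. Then $G(p_n,o)$ is bounded.

Choose an exhaustion by bordered surfaces $X_n\ni o,p_n$, and attach the index $n$ to the objects of Sec.~\ref{S2} for $(X_n,p_n)$. Put $\varepsilon_n:=g_n(o)$, which is a bounded sequence. If the $X_n$ are large enough, Key Lemma \ref{key} gives
\begin{equation}\label{small}
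\|dh_n\|^2+\|\sinh\tau_n\;\omega_n\|^2=o(\varepsilon_n^4).
\end{equation}
We pass to subsequences without comment. Since $X$ has a Green's function, each compact set $Y\subset X$ has a constant $C_Y$ such that
\begin{equation}\label{poincare}
\|\phi\|_{L^2(Y)}\le C_Y\|d\phi\|\qquad\text{for all compactly supported Lipschitz }\phi ,
\end{equation}
where the left side refers to a fixed smooth area form.

\medskip

Step {\bf 1}) {\it A holomorphic limit.} By Harnack's theorem, $g_n/\varepsilon_n$ converges to a positive harmonic function $H$ on $X$. By \eqref{small} and \eqref{poincare}, $h_n/\varepsilon_n\to0$ in $W^{1,2}_{\rm loc}$. Around each point there are therefore coordinate circles, with radii in a fixed compact range, on which $\sup|h_n|=o(\varepsilon_n)$. On these circles $|\psi_n|=\sinh(g_n-h_n)=O(\varepsilon_n)$.

By the maximum principle, the harmonic functions $\psi_n/\varepsilon_n$ are locally bounded, so they converge in $C^\infty_{\rm loc}$. Then $\tau_n/\varepsilon_n$ converges locally uniformly, and its limit must be $H$. In particular, the limit of $\psi_n/\varepsilon_n$ has no zeros, and $\tau_n/\varepsilon_n\to H$ in $C^\infty_{\rm loc}$.

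Now \eqref{small} gives $\omega_n/\varepsilon_n\to0$ in $L^2_{\rm loc}$, so $d\vartheta_n/\varepsilon_n$ is bounded in $L^2_{\rm loc}$. Harmonicity of $\psi_n$ implies $d(|\psi_n|^2*d\vartheta_n)=0$. Interior estimates for this elliptic equation show that $d\vartheta_n/\varepsilon_n$ is locally uniformly bounded. Observe that
$$
\frac{|df_n|^2}{(1-|f_n|^2)^2}=\frac{|d\tau_n|^2+|d\vartheta_n|^2}{4\sinh^2\tau_n},\qquad \frac{|(f_n)_{\bar z}|}{1-|f_n|^2}=\frac{|\omega_n|}{4\sinh\tau_n}.
$$
The first expression is locally bounded, and the second tends to $0$ in $L^2_{\rm loc}$. Neither changes when $f_n$ is composed with an automorphism of $\D$. Let $F_n$ be such a composition with $F_n(o)=0$. Then $F_n$ converges locally uniformly to a holomorphic map $F:X\to\D$.

\medskip

Step {\bf 2}) {\it A global energy bound.} Fix $r<1$. On $\{|F_n|\le r\}$, the map $f_n$ stays within bounded hyperbolic distance of $f_n(o)$. Since $\tau_n(o)/\varepsilon_n\to1$, we have $1-|f_n|^2\ge c\,\varepsilon_n$ on this set, with $c>0$ independent of $n$. There,
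$$
\sinh\tau_n\,|\omega_n|\ge(1-|f_n|^2)\,|(f_n)_{\bar z}|=(1-|f_n|^2)^2\,\frac{|(F_n)_{\bar z}|}{1-|F_n|^2}\ge c^2\varepsilon_n^2\,|(F_n)_{\bar z}| .
$$
So \eqref{small} gives $\int_{|F_n|\le r}|(F_n)_{\bar z}|^2\to0$.

Let $\Phi\in C_c^\infty(\D)$ be real. Since $F_n$ is proper, $\Phi\circ F_n$ extends by zero to a function in $C_c^\infty(X)$. Since $F_n$ has degree one,
$$
\int\big(|\nabla\Phi|^2\circ F_n\big)\big(|(F_n)_z|^2-|(F_n)_{\bar z}|^2\big)=\|d\Phi\|^2 .
$$
Also $|d(\Phi\circ F_n)|\le(|\nabla\Phi|\circ F_n)(|(F_n)_z|+|(F_n)_{\bar z}|)$. Therefore
\begin{equation}\label{energy}
\limsup_{n\to\infty}\|d(\Phi\circ F_n)\|\le\|d\Phi\| .
\end{equation}

Step {\bf 3}) {\it The image of $F$.} If $F\equiv0$, then \eqref{poincare} and \eqref{energy} would give a positive lower bound for $\|d\Phi\|$ over all $\Phi$ with $\Phi(0)=1$. Points have zero capacity, so $F$ is not constant.

By lower semicontinuity, $\|d(\Phi\circ F)\|\le\|d\Phi\|$. If $F$ were not injective, it would cover some open disc at least twice, and this inequality would fail for $\Phi$ supported in that disc. So $F$ is a biholomorphism onto a domain $\Omega\subset\D$.

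The functions $\Phi\circ F_n\circ F^{-1}$ are bounded in $W^{1,2}_0(\Omega)$ and converge to $\Phi$ locally uniformly on $\Omega$. Hence $\Phi|_\Omega\in W^{1,2}_0(\Omega)$ for every $\Phi\in C_c^\infty(\D)$. Extending by zero, we see that the indicator function of $\Omega$ belongs to $W^{1,2}_{\rm loc}(\D)$, so it equals $1$ almost everywhere. Consequently $W^{1,2}_0(\Omega)=W^{1,2}_0(\D)$. This equality holds exactly when $\D\setminus\Omega$ has zero capacity \cite[Theorem 2.43]{HKM}, that is, when it is polar.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{planar}]
Let $o$ and $r$ be the center and the radius of $B$. Comparison with the Green's function of $B$ gives
$$
|G(z_n,o)|\ge\log\frac r{|z_n-o|}\ge\frac{|z_n-\xi|}r .
$$
Thus condition $(ii)$ of Theorem \ref{rigid} holds.
\end{proof}

\end{document}
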